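\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\newcommand{\alg}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\bfm}{\Delta_{\mathrm{BF}}}
\newcommand{\dhr}{\Delta_{\mathrm{DHR}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Rigidity of stringlike localised sectors]{On the rigidity of stringlike localised sectors and the sectors of the field net}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\alg{A}$ be a net of observables in $2+1$ dimensions and $\alg{F}$ its Doplicher--Roberts field net. Naaijkens embedded the crossed product $\bfm^{\alg{A}}\rtimes\dhr^{\alg{A}}$ into the category $\bfm^{\alg{F}}$ of stringlike localised representations of $\alg{F}$, and asked whether the embedding is an equivalence when the gauge group is infinite. We show that, for every compact gauge group, its image contains all translation covariant sectors. If Haag duality also holds for slabs, every sector is covariant and the embedding is an equivalence.

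The reason is a rigidity theorem, valid in all spacetime dimensions $d\geq3$: a net on a separable Hilbert space has at most countably many covariant sectors with finite statistics. No Lorentz covariance, mass gap or split property is assumed. An example shows that without duality for slabs there can be a continuum of non-covariant sectors.
\end{abstract}
\maketitle

\section{Introduction}
In algebraic quantum field theory, charges are described by representations of the observables that look like the vacuum outside some region. This region may be a double cone, as in the theory of Doplicher, Haag and Roberts (DHR), or a spacelike cone, as in the theory of Buchholz and Fredenhagen (BF)~\cite{BF}. In $2+1$ dimensions the BF representations form a braided tensor category, in whose centre lie the DHR representations. Naaijkens~\cite{Na} proposed to remove this obstruction to modularity by passing to the field net of Doplicher and Roberts~\cite{DR}. The purpose of this paper is to determine the sectors of the resulting theory.

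We begin with the setting. By a \emph{net} we mean an isotonous, local assignment $\mc{O}\mapsto\alg{B}(\mc{O})$ of von Neumann algebras to the double cones of Minkowski space $\mathbb{M}^d$, $d\geq3$, acting irreducibly on a separable Hilbert space $\mc{H}$. It is covariant under translations $\beta_x=\Ad U(x)$, where $U(x)=e^{iP\cdot x}$ has spectrum in the forward lightcone $\overline{V^+}$ and a unique invariant unit vector $\Omega$, up to a phase. The vacuum state is denoted by $\omega$. For a region $S$, let $\R(S)$ be the von Neumann algebra generated by the $\alg{B}(\mc{O})$ with $\mc{O}\subset S$. We always assume \emph{Haag duality}, $\R(S')'=\R(S)$, for double cones and spacelike cones.

One more family of regions will play a role. If $W$ is a wedge and $\widetilde W$ is a translate containing its closure, then $\widetilde W\cap W'$ is a \emph{slab}. It is convex and causally complete, with causal complement $W\cup\widetilde W'$. Haag duality for slabs therefore implies
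\begin{equation}\tag{D}\label{eq:D}
\R(\widetilde W)\cap\R(W)'\subset\R(\widetilde W\cap W')\quad\text{for all such }W,\widetilde W.
\end{equation}
In~\cite{Na} Haag duality is formulated for connected causally complete regions, which covers slabs, but it is used only for double cones and spacelike cones. We therefore say explicitly when \eqref{eq:D} is assumed.

A \emph{sector} will be an equivalence class of irreducible BF representations \emph{with finite statistics}. We call it \emph{covariant} if $\eta\circ\beta_x\cong\eta$ for all $x$.

Let $\alg{A}$ be a net in $d=2+1$. In~\cite{Na} it is assumed that its DHR sectors are countable in number, bosonic, and covariant with positive energy. The field net $\alg{F}$ is then a net in the above sense, acted upon by a compact gauge group $G$. The main construction of~\cite{Na} is a full and faithful braided tensor functor
\[
H:\bfm^{\alg{A}}(\C)\rtimes\dhr^{\alg{A}}(\C)\longrightarrow\bfm^{\alg{F}}(\C),
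\]
where $\C$ is a spacelike cone and $\rtimes$ is M\"uger's crossed product~\cite{Mu00}. For finite $G$ it is an equivalence, by an argument going back to~\cite{Mu99}. For infinite $G$ the question is reduced in~\cite[Proposition 7.6]{Na} to two conditions on each sector, and left open. Our answer is the following.

\begin{theorem}\label{thm:main}
Let $\alg{A}$ be a net in $d=2+1$ without fermionic DHR sectors, which has Borchers' Property B for double cones (as the construction of $\alg{F}$ requires).
\begin{enumerate}[(i)]
\item If $\alg{A}$ satisfies \eqref{eq:D}, then $H$ is an equivalence of braided tensor categories.
\item Suppose, instead of \eqref{eq:D}, only that the DHR sectors of $\alg{A}$ are covariant. Then a sector of $\alg{F}$ lies in the essential image of $H$ if and only if its $G$-orbit is finite, and this is so for every covariant sector.
\end{enumerate}
In both cases the remaining assumptions of~\cite{Na} on the DHR sectors hold automatically.
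\end{theorem}

This rests on a result that has nothing to do with field nets.

\begin{theorem}\label{thm:count}
Let $\alg{B}$ be a net in dimension $d\geq3$.
\begin{enumerate}[(i)]
\item $\alg{B}$ has at most countably many covariant sectors. In each of them the translations are implemented by a continuous unitary group satisfying the spectrum condition.
\item If $\alg{B}$ satisfies \eqref{eq:D}, every sector is covariant.
\end{enumerate}
\end{theorem}

Countability fails in $d=1+1$~\cite{SW}, and we will show that \eqref{eq:D} cannot be omitted from (ii). The idea behind (i) is that the modular groups of wedges act on momentum space as boosts~\cite{Bo}, even if the net is not Lorentz covariant. A probability measure on $\overline{V^+}$ that is almost invariant under boosts in two directions must have an atom at the origin. This is the mechanism of Kazhdan's property~(T), see~\cite{BHV}, and it forces nearby sectors to coincide.

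Let us compare with earlier work. Countability of the DHR sectors is equivalent to metrisability of $G$, and is known to follow from the split property of the field net; see the discussion in~\cite{DP}. Guido and Longo~\cite{GL} proved that DHR and BF sectors with finite statistics are automatically Poincar\'e covariant. They assume the Bisognano--Wichmann property and a regularity condition, which follows for example from the split property for spacelike cones together with duality for contractible causally complete regions. The strategy of deriving covariance from modular theory is theirs, and the interpretation of Connes cocycles as charge transporters is due to Longo~\cite{Lo}. What is new in (ii) is that only translations and \eqref{eq:D} are needed. For sectors already known to be covariant with positive energy, Borchers' commutation relations were obtained by Mund~\cite{Mund}.

The plan is as follows. Section~\ref{sec:wedge} extends BF representations to wedge algebras. Covariance is the subject of Section~\ref{sec:cov}, and Theorem~\ref{thm:count} is proved in Section~\ref{sec:rigid}. In Section~\ref{sec:ess} we return to the field net and prove Theorem~\ref{thm:main}. Section~\ref{sec:example} contains the example, and the last section lists what remains open.

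\section{Stringlike localised sectors and wedges}\label{sec:wedge}
A \emph{spacelike cone} $\C$ is a Poincar\'e transform of the causal completion of an open circular cone in the time-zero hyperplane, with opening angle less than $\pi$. If $a$ is a vector along its axis, then for large $s$ any given bounded set is spacelike to $\C+sa\subset\C$ and contained in $\C-sa$.

A representation $\eta$ of the quasi-local algebra $\alg{B}$ on $\mc{H}$ is \emph{localised} in $\C$ if it is the identity on $\alg{B}(\mc{O})$ for all $\mc{O}\subset\C'$. It is a \emph{BF representation} if for every spacelike cone it is equivalent to a representation localised there. Those localised in $\C$ form a tensor $C^*$-category with unit $\iota=\mathrm{id}$ and with intertwiners in $\R(\C)$. The tensor product is composition, after normal extension to cone algebras~\cite{BF}, \cite[Section 2]{Na}. Finite statistics means that there are $\overline\eta$, $R\in\Hom(\iota,\overline\eta\otimes\eta)$ and $\overline R\in\Hom(\iota,\eta\otimes\overline\eta)$ with
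\[
\overline R^*\eta(R)=I=R^*\overline\eta(\overline R).
\]
These objects form the category $\bfm^{\alg{B}}(\C)$. Each of them is a finite direct sum of irreducibles, and $\Hom(\iota,\overline\eta\otimes\eta')\cong\Hom(\eta,\eta')$, see~\cite{LR}.

A \emph{wedge} $W$ is a Poincar\'e transform of $\{x^1>|x^0|\}$. It contains a translate of every double cone, so $\Omega$ is cyclic and separating for $\R(W)$ by the Reeh--Schlieder argument. Write $\Delta_W$ for the modular operator and $\sigma^W_t=\Ad\Delta_W^{it}$. Borchers' theorem~\cite{Bo} states that
\begin{equation}\label{eq:borchers}
\Delta_W^{it}U(x)\Delta_W^{-it}=U(\Lambda_W(t)x).
\end{equation}
Here $\Lambda_W(t)$ is the boost that fixes the directions along the edge of $W$ and multiplies by $e^{-2\pi t}$ the future-directed lightlike vectors $\ell$ with $W+\ell\subset W$. For such $\ell$ it follows that
\begin{equation}\label{eq:transl}
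\sigma_t^W\circ\sigma_{-t}^{W+\ell}=\beta_{s(t)\ell},\qquad s(t)=e^{-2\pi t}-1.
\end{equation}
The maps $\sigma^W_t$ need not preserve $\alg{B}$. They do map $\R(W+x)$ onto $\R(W+\Lambda_W(t)x)$, so they preserve the $*$-algebra
\[
\alg{M}_W=\bigcup_x\R(W+x),
\]
which contains all local algebras.

\begin{lemma}\label{lem:factor}
$\R(W)$ is a factor. If $y\neq0$ is parallel to the edge of $W$ and $X\in\alg{M}_W$, then $\beta_{sy}(X)\to\omega(X)I$ weakly as $s\to\infty$.
\end{lemma}
\begin{proof}
For local $X$ and any spacelike $y$ the convergence follows from locality and irreducibility. Hence $U(sy)$ tends weakly to the projection onto $\mathbb{C}\Omega$. This gives the second statement, because the $\beta_{sy}(X)$ stay in one wedge algebra, for which $\Omega$ is separating. If $Z$ is central in $\R(W)$, then $\xi=Z\Omega$ is fixed by $\Delta_W^{it}$, so $\|U(x)\xi-\xi\|=\|U(\Lambda_W(t)x)\xi-\xi\|$. Letting $t\to\pm\infty$, we see that $\xi$ is invariant under translations along both lightlike eigenvectors of the boost. Their span contains a spacelike line, so $\xi\in\mathbb{C}\Omega$.
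\end{proof}

Every wedge is spacelike to some cone. A BF representation therefore extends uniquely to a representation of $\alg{M}_W$ that is normal on each $\R(W+x)$. We keep the same symbol for the extension; the wedge will be clear from the context.

\begin{lemma}\label{lem:ext}
Let $\eta\in\bfm^{\alg{B}}(\C)$ with $\C\subset W$, and scale $R$ to be an isometry.
\begin{enumerate}[(i)]
\item $\eta$ maps $\R(\widetilde W)$ into itself for each translate $\widetilde W\supset W$. Thus it is an endomorphism of $\alg{M}_W$, and tensor products extend to compositions.
\item An intertwiner between BF representations localised in cones $\C_1,\C_2\subset W$ belongs to $\R(W)$.
\item $\phi_\eta(A)=R^*\overline\eta(A)R$ defines a unital completely positive map of $\alg{M}_W$, which maps each $\R(\widetilde W)$ as in (i) normally into itself. For some $\kappa>0$,
\begin{equation}\label{eq:left}
\phi_\eta(\eta(A)B\eta(A'))=A\phi_\eta(B)A',\qquad\eta(\phi_\eta(A^*A))\geq\kappa A^*A.
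\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Given $\mc{O}\subset\widetilde W$, transport $\eta$ to a subcone of $\C$ spacelike to $\mc{O}$. This shows that $\eta=\Ad V$ on $\alg{B}(\mc{O})$ with $V\in\R(\C)$. Now use normality.

(ii) $\C_1$ and $\C_2$ have subcones that lie in a common cone $\C_3\subset W$. Transporting to these subcones writes the intertwiner as a product of elements of the $\R(\C_i)$.

(iii) The first relation follows from the intertwining property of $R$. The second follows from $A=\overline R^*\eta\overline\eta(A)\eta(R)$, with $\kappa=\|\overline R\|^{-2}$.
\end{proof}

For irreducible $\eta$ the conjugate is unique up to equivalence and $R$ is unique up to a phase, so $\phi_\eta$ depends only on $\eta$. With $\eta_x=\beta_x\circ\eta\circ\beta_{-x}$ we consequently have
\begin{equation}\label{eq:natural}
\phi_{\eta_x}=\beta_x\circ\phi_\eta\circ\beta_{-x},\qquad\phi_{\Ad z\circ\eta}=\phi_\eta\circ\Ad z^*,
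\end{equation}
whenever $z$ is unitary and $\Ad z\circ\eta$ is localised in a translate of $\C$.

\section{Translation covariance}\label{sec:cov}
Connes' cocycle theorem shows that a sector is invariant under $\sigma^W_t$ after restriction to $\R(W)$. The difficulty is to pass to larger wedges, and for this we need a lemma on half-sided modular inclusions.

Let $M$ be a factor with a faithful normal state $\omega$ and modular group $\sigma$. Let $N\subset M$ be a von Neumann subalgebra such that
\begin{equation}\label{eq:hsm}
N\subset\sigma_t(N)\ \text{ for all }t\in J,\qquad\bigvee_t\sigma_t(N)=M,
\end{equation}
where $J=[0,\infty)$ or $J=(-\infty,0]$. Put $N^c=N'\cap M$. If the GNS vector is cyclic for $N$ and $N^c$, these two algebras generate $M$~\cite[Corollary 1.7]{GLW}. In our situation nothing is known about the size of $N^c$. Nevertheless, an extension of finite index cannot tell $N\vee N^c$ from $M$.

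\begin{lemma}\label{lem:hsm}
Let $M\subset\widehat M$, and let $E:\widehat M\to M$ be a normal conditional expectation with $E(X^*X)\geq\kappa X^*X$ for some $\kappa>0$. Then $(N\vee N^c)'\cap\widehat M=M'\cap\widehat M$.
\end{lemma}
\begin{proof}
The modular group of $\psi=\omega\circ E$ extends $\sigma$, and we denote it by $\sigma$ too. Put $Q=N'\cap\widehat M$. Then $\sigma_t(Q)\subset Q$ for $t\in J$, and $E(Q)=N^c$. We first show that $T\in Q$ commutes with $M$ if, for some $\lambda>0$,
\begin{equation}\label{eq:eigen}
\psi(TX)=\lambda\psi(XT)\quad\text{for all }X\in Q.
\end{equation}
Let $\xi$ be the GNS vector of $\psi$, and $\nu$ the spectral measure of the modular operator in the vector $T\xi$. Then
\[
\psi(\sigma_t(T^*)T)=\int r^{-it}\,d\nu(r),\qquad\psi(T\sigma_t(T^*))=\int r^{1-it}\,d\nu(r).
\]
By \eqref{eq:eigen}, $\int r^{-it}(r-\lambda)\,d\nu(r)=0$ for $t\in J$. Taking complex conjugates, this holds for all real $t$. So $\nu$ is concentrated at $\lambda$, that is, $\sigma_t(T)=\lambda^{it}T$. Hence $T$ commutes with every $\sigma_t(N)$, and so with $M$.

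If $Z$ is central in $N^c$, then $\psi(ZX)=\omega(ZE(X))=\omega(E(X)Z)=\psi(XZ)$ for $X\in Q$. Thus $Z\in M'\cap M$, and $N^c$ is a factor. It follows that $E$ is scalar valued on $L=(N^c)'\cap Q$. Every non-zero projection $p\in L$ then has $E(p)\geq\kappa I$, so $L$ is finite-dimensional.

Since $E|_Q$ is a $\psi$-preserving expectation onto $N^c$, the modular group of $\psi|_Q$ leaves $N^c$ invariant by Takesaki's theorem~\cite[Theorem IX.4.2]{Ta}. It therefore leaves $L$ invariant, and $L$ is spanned by eigenvectors of this group. By the KMS condition these satisfy \eqref{eq:eigen}. Hence $L\subset M'$.
\end{proof}

\begin{corollary}\label{cor:hsm}
Let $\rho_1,\rho_2$ be normal endomorphisms of $M$, with normal unital completely positive maps $\phi_1,\phi_2$ as in \eqref{eq:left}. If $\rho_1$ and $\rho_2$ agree on $N$ and on $N^c$, they are equal.
\end{corollary}
\begin{proof}
Embed $M$ in $\widehat M=M_2(M)$ by $\rho(A)=\diag(\rho_1(A),\rho_2(A))$, and define $E(X)=\frac12\rho(\phi_1(X_{11})+\phi_2(X_{22}))$. For $X\geq0$ we have $X\leq2\diag(X_{11},X_{22})\leq4\kappa^{-1}E(X)$. The off-diagonal matrix units commute with $\rho(N\vee N^c)$, hence with $\rho(M)$ by the lemma.
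\end{proof}

We say that a unitary $D$ \emph{implements} $\sigma^W_t$ in $\eta$ if $D\eta(A)D^*=\eta(\sigma_t^W(A))$ for all $A\in\alg{M}_W$. If $\eta$ is irreducible and localised in a cone in $W$, then $\omega\circ\phi_\eta$ is a faithful normal state of $\R(W)$, and we write
\[
u^W_t(\eta)=(D(\omega\circ\phi_\eta):D\omega)_t\in\R(W)
\]
for its Connes cocycle.

\begin{theorem}\label{thm:cov}
The following properties of a sector are equivalent.
\begin{enumerate}[(a)]
\item It is covariant.
\item Whenever a representative $\eta$ is localised in a cone inside a wedge $W$, it acts trivially on $\alg{M}_W\cap\R(W)'$.
\item For all such $\eta$ and $W$, the unitary $u_t^W(\eta)\Delta_W^{it}$ implements $\sigma^W_t$ in $\eta$.
\item In any representative $\eta$, the translations are implemented by a continuous unitary group $U_\eta$ with spectrum in $\overline{V^+}$, and every $\sigma_t^W$ is implemented by a unitary $D$ with $DU_\eta(x)D^*=U_\eta(\Lambda_W(t)x)$.
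\end{enumerate}
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b). Let $\eta$ be localised in $\C\subset W$ and $X\in\alg{M}_W\cap\R(W)'$. For $y$ along the edge of $W$ we have $\eta=\Ad z\circ\eta_y$, where $z\in\R(W)$ by Lemma~\ref{lem:ext}(ii). Since $z$ commutes with $\beta_y(X)$, equation~\eqref{eq:natural} gives $\phi_\eta(\beta_y(X))=\beta_y(\phi_\eta(X))$. Apply $\omega$ and send $y$ to infinity. By Lemma~\ref{lem:factor},
\begin{equation}\label{eq:state}
\omega(\phi_\eta(X))=\omega(X).
\end{equation}
Now let $B$ be local, and let $a$ be along the axis of $\C$. Choose $s>0$ such that $B$ is localised spacelike to $W+sa$, and $\eta'=\Ad z\circ\eta$ localised in $\C+sa$, with $z\in\R(\C)$. Then $\eta'(B)=B$ and $\phi_{\eta'}(X)=\phi_\eta(X)$. Equation~\eqref{eq:state} for $\eta'$, $W+sa$ and $BX$ reads
\[
\omega(BX)=\omega(\phi_{\eta'}(BX))=\omega(B\phi_\eta(X)).
\]
So $\phi_\eta(X)\Omega=X\Omega$, and hence $\phi_\eta(X)=X$. The same holds for $X^*X$. Therefore $\phi_\eta$ annihilates $(X-\eta(X))^*(X-\eta(X))$, and \eqref{eq:left} gives $\eta(X)=X$.

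(b)$\Rightarrow$(c). Write $u_t=u_t^W(\eta)$ and consider the endomorphism
\[
\rho=\Ad u_t\circ\sigma^W_t\circ\eta\circ\sigma^W_{-t}
\]
of $\alg{M}_W$. On $\R(W)$, the state $\omega\circ\phi_\eta$ is invariant under the expectation $\eta\circ\phi_\eta$ and restricts to $\omega\circ\eta^{-1}$ on its range. By Takesaki's theorem its modular group $\Ad u_t\circ\sigma_t^W$ restricts there to $\eta\circ\sigma_t^W\circ\eta^{-1}$. So $\rho=\eta$ on $\R(W)$. By (b), both $\eta$ and $\rho$ act trivially on $\alg{M}_W\cap\R(W)'$. Both restrict to endomorphisms of $\R(\widetilde W)$ for each translate $\widetilde W\supset W$, and \eqref{eq:left} holds for $\rho$ with the map $\sigma_t^W\circ\phi_\eta\circ\sigma^W_{-t}\circ\Ad u_t^*$.

Suppose that $\rho=\eta$ on $N=\R(\widetilde W)$, and let $M=\R(\widetilde W-\ell)$ with $\ell$ lightlike and $W+\ell\subset W$. Condition~\eqref{eq:hsm} holds by \eqref{eq:borchers} and continuity of the translations. Moreover $N^c\subset\alg{M}_W\cap\R(W)'$. By Corollary~\ref{cor:hsm}, $\rho=\eta$ on $M$. Every translate containing $W$ is reached from $W$ in at most two such steps, so $\rho=\eta$ on $\alg{M}_W$.

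(c)$\Rightarrow$(d). The assertions do not depend on the representative, so every $\sigma_t^W$ is implemented. Let $\ell$ be future-directed and lightlike. Choose $W$ with $W+\ell\subset W$, and localise $\eta$ in a cone in $W+\ell$. For $k=0,1$ let $\Delta_k$ be the relative modular operator of $\omega\circ\phi_\eta$ and $\omega$ on $\R(W+k\ell)$, so that $\Delta_k^{it}=u_t^{W+k\ell}(\eta)\Delta^{it}_{W+k\ell}$. By (c) and \eqref{eq:transl}, $F(t)=\Delta_0^{it}\Delta_1^{-it}$ implements $\beta_{s(t)\ell}$ in $\eta$.

Letting $\ell$ run through a basis and using irreducibility, we obtain a continuous ray representation $V(x)$ implementing all translations. Its commutators are $e^{ib(x,y)}$ for an antisymmetric bilinear form $b$. By normality, $V(x)$ implements $\beta_x$ on every $\alg{M}_W$. So if $D$ implements $\sigma^W_t$, then $DV(x)D^*$ is a multiple of $V(\Lambda_W(t)x)$. Thus $b$ is invariant under all boosts, and vanishes because $d\geq3$. By~\cite{Ba} the ray representation lifts to a continuous unitary group $U_\eta(x)=e^{iP_\eta\cdot x}$.

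We claim that $P_\eta\cdot\ell$ is bounded below. The subspace $\R(W+k\ell)\Omega$ is a core for $\Delta_k^{1/2}$, on which $\|\Delta_k^{1/2}A\Omega\|^2=\omega(\phi_\eta(AA^*))$. Hence $\Delta_0\leq\Delta_1$ as forms. By the three lines theorem, $F$ extends to a weakly continuous function on the strip $-\frac12\leq\im t\leq0$, analytic in the interior, with $\|F(t)\|\leq1$. For unit vectors $\xi$ with compact spectral support for $P_\eta\cdot\ell$, put
\[
f_\xi(t)=\langle\xi,F(t)\xi\rangle,\qquad g_\xi(t)=\langle\xi,e^{is(t)P_\eta\cdot\ell}\xi\rangle.
\]
For real $t$ the two operators agree up to a phase. So $f_\xi g_{\xi_0}=f_{\xi_0}g_\xi$ on the real line, and hence on the strip. Fix $\xi_0$ and an interior point $t_0$ with $f_{\xi_0}(t_0)\neq0$. Then $g_\xi(t_0)$ is bounded uniformly in $\xi$, so $e^{-p\im s(t_0)}$ is bounded for $p$ in the spectrum of $P_\eta\cdot\ell$. As $\im s(t_0)>0$, the claim follows.

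Let $\Sigma$ be the spectrum of $U_\eta$, and $\Gamma$ the closed subgroup of the connected Poincar\'e group, acting on momentum space, that maps $\Sigma$ onto itself. By the claim, $\Gamma$ contains no non-zero translation. On the other hand,
\begin{equation}\label{eq:affine}
DU_\eta(x)D^*=e^{iq\cdot x}U_\eta(\Lambda_W(t)x)
\end{equation}
for some $q$, so every boost is the linear part of an element of $\Gamma$. Thus $\Gamma$ projects isomorphically onto the connected Lorentz group. This group is semisimple, so $\Gamma$ has a fixed point by Whitehead's lemma. After multiplying $U_\eta$ by a character, $\Sigma$ is Lorentz invariant. Then $q=0$ in \eqref{eq:affine}. Moreover the set $\Sigma\cdot\ell$ is bounded below and invariant under dilations, hence non-negative, for every $\ell$. That is, $\Sigma\subset\overline{V^+}$.

(d)$\Rightarrow$(a) is clear.
\end{proof}

\begin{corollary}\label{cor:cov}
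If \eqref{eq:D} holds, every sector is covariant.
\end{corollary}
\begin{proof}
By \eqref{eq:D}, each $X\in\alg{M}_W\cap\R(W)'$ lies in some $\R(\widetilde W\cap W')$. A representation localised in a cone in $W$ is normal on $\R(\widetilde W)$, and trivial on the local algebras that generate $\R(\widetilde W\cap W')$. So (b) holds.
\end{proof}

\section{Rigidity of sectors}\label{sec:rigid}
We now show that a covariant sector is determined by two unitaries, even if these are known only approximately. Let $W_j=\{x^j>|x^0|\}$ for $j=1,2$, and fix a spacelike cone $\C\subset W_1\cap W_2$. For irreducible $\eta\in\bfm^{\alg{B}}(\C)$ put $u_j(\eta)=u_1^{W_j}(\eta)$, and write $\phi_{\eta,j}$ for the map $\phi_\eta$ on $\R(W_j)$.

\begin{theorem}\label{thm:rigid}
Let $\eta,\eta'\in\bfm^{\alg{B}}(\C)$ be irreducible and covariant. If
\begin{equation}\label{eq:close}
\bigl|\omega\circ\phi_{\eta,j}\bigl(u_j(\eta')u_j(\eta)^*\bigr)\bigr|>\frac{\sqrt3}{2}\qquad\text{for }j=1,2,
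\end{equation}
then $\eta\cong\eta'$.
\end{theorem}
\begin{proof}
We have to show that $\pi=\overline\eta\otimes\eta'$ contains $\iota$. By uniqueness of conjugates $\overline\eta$ is covariant, so $\pi\circ\beta_x\cong\pi$. The translations thus permute the finitely many sectors in $\pi$. Since $\mathbb{R}^d$ has no proper subgroup of finite index, all these sectors are covariant. Let $U_\pi$ be the direct sum of the groups in Theorem~\ref{thm:cov}(d), with the same choice on equivalent summands, so that $U_\pi$ commutes with $\pi(\alg{B})'$. Any unitary implementing $\sigma_t^W$ in $\pi$ differs from the direct sum of the unitaries in (d) by an element of $\pi(\alg{B})'$. It therefore conjugates $U_\pi(x)$ into $U_\pi(\Lambda_W(t)x)$.

By Theorem~\ref{thm:cov}(c), the unitaries
\[
Y_j=\overline\eta(u_j(\eta'))\,u_j(\overline\eta)\,\Delta_{W_j}^{i},\qquad Y_j^0=\overline\eta(u_j(\eta))\,u_j(\overline\eta)\,\Delta_{W_j}^{i}
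\]
implement $\sigma_1^{W_j}$ in $\pi$ and in $\overline\eta\otimes\eta$, respectively. Hence $Y_j^0R\Delta_{W_j}^{-i}$ lies in $\Hom(\iota,\overline\eta\otimes\eta)=\mathbb{C}R$, and the unit vector $\xi=R\Omega$ is an eigenvector of $Y_j^0$. Since $Y_j=\overline\eta(u_j(\eta')u_j(\eta)^*)Y_j^0$, the left-hand side of \eqref{eq:close} equals $|\langle\xi,Y_j\xi\rangle|$.

Let $\mu$ be the spectral measure of $U_\pi$ in $\xi$, a probability measure on $\overline{V^+}$. On $\overline{V^+}\setminus\{0\}$ consider the rapidities $\vartheta_j(p)=\operatorname{artanh}(p^j/p^0)\in[-\infty,\infty]$. The boost $\Lambda_{W_j}(1)$ shifts $\vartheta_j$ by $2\pi$, up to sign. So the spectral projections of $\{\vartheta_j\geq-1\}$ and $\{\vartheta_j\geq2\pi-1\}$ are conjugate under $Y_j$. The expectation values of a projection in two unit vectors $\xi,\xi'$ differ by at most $(1-|\langle\xi,\xi'\rangle|^2)^{1/2}$. Consequently
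\[
\mu(\{|\vartheta_j|\leq1\})\leq\bigl(1-|\langle\xi,Y_j\xi\rangle|^2\bigr)^{1/2}<\tfrac12.
\]
These two sets cover $\overline{V^+}\setminus\{0\}$, because $(p^1)^2+(p^2)^2\leq(p^0)^2$ and $\tanh1>1/\sqrt2$. Hence $\mu(\{0\})>0$, and there is a $U_\pi$-invariant unit vector $\Psi$.

Let $A$ be local and let $a$ be along the axis of $\C$. For large $s$, $\pi$ acts trivially on $\beta_{-sa}(A)$. Thus $\langle\Psi,\pi(A)\Psi\rangle=\langle\Psi,\beta_{-sa}(A)\Psi\rangle\to\omega(A)$. So $\Psi$ induces the vacuum state, and $\iota\prec\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Choose a representative $\eta\in\bfm^{\alg{B}}(\C)$ of each covariant sector. The pairs $(u_1(\eta),u_2(\eta))$ lie in the product of the unitary groups of $\R(W_1)$ and $\R(W_2)$, which is second countable in the strong topology. For fixed $\eta$, condition~\eqref{eq:close} defines an open neighbourhood of its pair. By Theorem~\ref{thm:rigid} this neighbourhood does not contain the pair of any other representative. Hence there are only countably many representatives. The remaining statements are Theorem~\ref{thm:cov}(d) and Corollary~\ref{cor:cov}.
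\end{proof}

\section{Essential surjectivity of $H$}\label{sec:ess}
Let $\alg{A}$ be as in either part of Theorem~\ref{thm:main}. By Theorem~\ref{thm:count} its DHR sectors are countable in number, and covariant with positive energy. The results of~\cite{Na} are therefore available, and we recall those that we need. Write $\alpha_g=\Ad g$ and ${}^g\eta=\alpha_g\circ\eta\circ\alpha_g^{-1}$, and call $\eta$ \emph{invariant} if ${}^g\eta=\eta$ for all $g\in G$.
\begin{enumerate}[(F1)]
\item $\alg{F}$ is a net. $G$ is a compact metrisable group of unitaries on its Hilbert space $\mc{H}$, fixing $\Omega$ and preserving each $\alg{F}(\mc{O})$, with fixed points $\alg{A}(\mc{O})$~\cite[Definition 3.1 and Theorem 3.6]{Na}.
\item An irreducible $G$-tensor in a $G$-stable $*$-algebra containing $\alg{F}(\mc{O})$ has the form $B\psi$, with $B$ a $G$-invariant element of that algebra and $\psi\in\alg{F}(\mc{O})$~\cite[Lemma 3.3]{Na}.
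\item Let the cone $\C_2$ contain the cone $\C_1$ and a double cone spacelike to $\C_1$. A continuous unitary map $v:G\to\R_{\alg{F}}(\C_1)$ with $v(gh)=\alpha_g(v(h))v(g)$ has the form $v(g)=\alpha_g(w)w^*$ for a unitary $w\in\R_{\alg{F}}(\C_2)$~\cite[Theorem 5.2 and its proof]{Na}.
\item An invariant object of $\bfm^{\alg{F}}(\C)$ restricts to a BF representation $\rho$ of $\alg{A}$, and equals the canonical extension $\Phi(\rho)$. Invariant intertwiners restrict as well~\cite[Corollary 5.4 and Lemma 3.5]{Na}.
\item $H$ is a full and faithful braided tensor functor. An irreducible $\eta$ is in its essential image if and only if $\eta\prec\Phi(\rho)$ for some $\rho\in\bfm^{\alg{A}}(\C)$, and in that case its orbit is finite~\cite[Proposition 6.4, proof of Proposition 7.1, Lemma 7.4]{Na}.
\end{enumerate}

The first of the two conditions in~\cite[Proposition 7.6]{Na} is that the stabiliser $G_\eta=\{g:{}^g\eta\cong\eta\}$ has finite index. The next result shows that the second condition is redundant.

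\begin{prop}\label{prop:dominant}
Let $\eta\in\bfm^{\alg{F}}(\C)$ be irreducible, and suppose that the orbit of its sector is countable. Then $G_\eta$ is open, and $\eta\prec\Phi(\rho)$ for some $\rho\in\bfm^{\alg{A}}(\C)$.
\end{prop}
\begin{proof}
Since $\eta$ is locally normal,
\[
K=\{(g,Z)\in G\times\mc{U}(\mc{H}):\Ad Z\circ\eta=\eta\circ\alpha_g\}
\]
is a closed subgroup of a Polish group. Its image in $G$ is $G_\eta$, which is therefore analytic and has the Baire property. Having countable index, $G_\eta$ is not meagre. By Pettis' theorem~\cite[9.9]{Ke} it is open, and so of finite index. The kernel of $K\to G_\eta$ is the circle group $\mathbb{T}$. By the open mapping theorem for Polish groups $K/\mathbb{T}\cong G_\eta$, so $K$ is compact.

Hence $K$ leaves a finite-dimensional subspace $L\neq0$ of $\mc{H}$ invariant. On $\mc{H}\otimes\overline L$ the unitary $Z\otimes\overline{Z|_L}$ depends only on $g$. This defines a continuous representation $Z_0$ of $G_\eta$ implementing $\alpha$ in $\eta\otimes1$. On the space of functions $\Psi:G\to\mc{H}\otimes\overline L$ with $\Psi(kg)=Z_0(k)\Psi(g)$ for $k\in G_\eta$, put
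\[
(\pi(F)\Psi)(g)=(\eta(\alpha_g(F))\otimes1)\Psi(g),\qquad(Z(h)\Psi)(g)=\Psi(gh).
\]
Then $Z$ is a continuous representation of $G$ with $\Ad Z(g)\circ\pi=\pi\circ\alpha_g$. Moreover $\pi$ contains $\eta$ and is a finite direct sum of representations $\eta\circ\alpha_g$.

Choose cones $\C_1\subset\C_2\subset\C$ such that (F3) applies to both inclusions. After a unitary transformation we may assume $\pi\in\bfm^{\alg{F}}(\C_1)$. Then $v(g)=gZ(g)^*\in\Hom(\pi,{}^g\pi)\subset\R_{\alg{F}}(\C_1)$ is a cocycle as in (F3), so $v(g)=\alpha_g(w)w^*$. It follows that $\tau=\Ad w^*\circ\pi\in\bfm^{\alg{F}}(\C_2)$ is invariant. By (F4), $\tau=\Phi(\rho)$.

It remains to check that $\rho$ has finite statistics. Let $(\overline\tau,R,\overline R)$ be a standard conjugate of $\tau$ in $\bfm^{\alg{F}}(\C_2)$. Then $({}^g\overline\tau,\alpha_g(R),\alpha_g(\overline R))$ is another one. By uniqueness of standard conjugates~\cite{LR} there is a unique unitary $\overline v(g)\in\Hom(\overline\tau,{}^g\overline\tau)$ with
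\[
\overline v(g)R=\alpha_g(R),\qquad\tau(\overline v(g))\overline R=\alpha_g(\overline R).
\]
Uniqueness gives the cocycle identity, and the formula $\overline v(g)^*=\overline\tau(\alpha_g(\overline R)^*)R$ gives continuity. So $\overline v(g)=\alpha_g(\overline w)\overline w^*$ with $\overline w\in\R_{\alg{F}}(\C)$. Now $(\Ad\overline w^*\circ\overline\tau,\ \overline w^*R,\ \tau(\overline w^*)\overline R)$ is a conjugate of $\tau$ whose three members are invariant. By (F4) it restricts to a conjugate of $\rho$.
\end{proof}

\begin{lemma}\label{lem:inherit}
If $\alg{A}$ satisfies \eqref{eq:D}, so does $\alg{F}$.
\end{lemma}
\begin{proof}
The von Neumann algebra $S=\R_{\alg{F}}(\widetilde W)\cap\R_{\alg{F}}(W)'$ is $G$-stable and contains $\alg{F}(\mc{O})$ for $\mc{O}$ in the slab. Irreducible tensors span a weakly dense subspace of $S$. By (F2) it therefore suffices to show that each invariant $B\in S$ lies in $\R_{\alg{F}}(\widetilde W\cap W')$.

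The double cones with closure in $\widetilde W$ form a directed set, and their algebras generate the wedge algebra. Averaging over $G$, we see that $\R_{\alg{F}}(\widetilde W)^G$ is generated by the observables in $\widetilde W$. As $\Omega$ is separating, restriction to the vacuum Hilbert space of $\alg{A}$ is an isomorphism of this algebra onto $\R_{\alg{A}}(\widetilde W)$. It maps $B$ into $\R_{\alg{A}}(\widetilde W)\cap\R_{\alg{A}}(W)'$. By \eqref{eq:D}, $B$ is then in the von Neumann algebra generated by the observables in the slab.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$G$ commutes with the modular groups of wedges, hence with the translations by \eqref{eq:transl}. So it permutes the covariant sectors of $\alg{F}$, of which there are countably many by Theorem~\ref{thm:count}. Part (ii) now follows from Proposition~\ref{prop:dominant} and (F5). If $\alg{A}$ satisfies \eqref{eq:D}, then every sector of $\alg{F}$ is covariant, by Lemma~\ref{lem:inherit} and Corollary~\ref{cor:cov}. Since $\bfm^{\alg{F}}(\C)$ is semisimple, $H$ is essentially surjective, and hence an equivalence.
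\end{proof}

\begin{corollary}
In the situation of Theorem~\ref{thm:main}(i), the identity component of $G$ fixes every sector of $\alg{F}$. The braiding of $\bfm^{\alg{F}}(\C)$ is non-degenerate if and only if every degenerate sector of $\alg{A}$ is a DHR sector.
\end{corollary}
\begin{proof}
Stabilisers are open, so they contain the identity component. By~\cite{Mu00}, the crossed product by a subcategory of the centre has trivial centre precisely when that subcategory is the whole centre; compare~\cite[Section 8]{Na}.
\end{proof}

\section{Sectors that are not covariant}\label{sec:example}
Finally we show that duality for double cones and spacelike cones alone implies neither covariance nor countability.

\begin{theorem}\label{thm:example}
There is a net in $d=2+1$, with a mass gap, that has uncountably many DHR sectors of dimension one which are not covariant. On its tensor square, $SO(2)$ acts by internal symmetries and has infinite orbits of sectors.
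\end{theorem}

Let $\alg{h}$ be the one-particle space of the massive free scalar field, and $\hat f\in\alg{h}$ the vector of a real test function $f\in C_c^\infty(\mathbb{M}^3)$. Let $K_0(S)$ be the closure of $\{\hat f:\supp f\subset S\}$. We identify $v\in\alg{h}$ with the solution $f\mapsto\im\langle\hat f,v\rangle$ of the Klein--Gordon equation. Then $\alg{h}$ consists of the real solutions with Cauchy data in $H^{1/2}\oplus H^{-1/2}$. Up to a constant, $\im\langle v,w\rangle$ is the flux of the conserved current $j(v,w)=v\,\partial w-w\,\partial v$ through a spacelike plane. We use two results of Araki~\cite{Ar63,Ar64}: second quantisation turns symplectic complements into commutants, and a vector that vanishes on $\mc{O}'$ lies in $K_0(\mc{O})$.

Choose a dense sequence $(x_n)_{n\geq0}$ in $\mathbb{M}^3$ and numbers $c_n>0$ with $c_0^2=\sum_{n\geq1}c_n^2$, such that the measure $m=\sum c_n^2\delta_{x_n}$ gives each cube $z+[0,1)^3$, $z\in\mathbb{Z}^3$, a mass comparable to $(1+|z|)^{-4}$. Put $\epsilon_0=-1$ and $\epsilon_n=1$ for $n\geq1$. On $\ell^2(\mathbb{N}_0,\alg{h})$ define
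\[
[v,w]=\sum_n\epsilon_n\langle v_n,w_n\rangle,\qquad\mc{D}=\Bigl\{v:\sum_nc_nv_n=0\Bigr\}.
\]
The vectors $\nu(h)=(\epsilon_nc_nh)_n$, $h\in\alg{h}$, lie in $\mc{D}$ and are orthogonal to $\mc{D}$ for this form. Each class in $\mc{K}=\mc{D}/\nu(\alg{h})$ has exactly one representative with $v_0=0$, so $\mc{K}$ is a Hilbert space. The translations act on it componentwise, with spectrum on the mass shell. Put
\[
\mc{D}(\mc{O})=\{v\in\mc{D}:v_n\in K_0(\mc{O}-x_n)\text{ for all }n\},
\]
and let $\alg{B}(\mc{O})$ be generated by the Weyl operators $\mathrm{W}(v)$, $v\in\mc{D}(\mc{O})$, on the Fock space of $\mc{K}$. Isotony, locality, covariance, the spectrum condition and uniqueness of the vacuum are clear. Write $e_f^n$ for the sequence with $\hat f/c_n$ in place $n$ and zeros elsewhere. Then $e_f^n-e_f^l\in\mc{D}$.

\begin{lemma}\label{lem:glue}
Let $S\neq\emptyset$ be open and connected. Suppose $v\in\ell^2(\mathbb{N}_0,\alg{h})$ satisfies $\im[\mc{D}(\mc{O}),v]=0$ for all $\mc{O}\subset S$. Then there is a distributional solution $h$ on $\mathbb{M}^3$ with $v_n=\epsilon_nc_nh$ on $S-x_n$ for all $n$.
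\end{lemma}
\begin{proof}
Testing against $e_f^n-e_f^l$ shows that $\epsilon_nv_n/c_n=\epsilon_lv_l/c_l$ near $x$ if $x+x_n$ and $x+x_l$ lie in a common double cone in $S$. Since $S$ is connected and the points $x+x_n$ are dense, the same holds whenever both lie in $S$. The sets $S-x_n$ cover $\mathbb{M}^3$.
\end{proof}

\begin{lemma}
$\alg{B}$ is irreducible and satisfies Haag duality for double cones and spacelike cones.
\end{lemma}
\begin{proof}
Irreducibility follows from Lemma~\ref{lem:glue} with $S=\mathbb{M}^3$. Let $v\in\mc{D}$ be as in that lemma with $S=\mc{O}'$. Two suitable sets $\mc{O}'-x_n$ cover the time-zero plane, so $h\in\alg{h}$ by a partition of unity. The $n$-th component of $v-\nu(h)$ vanishes on $\mc{O}'-x_n$. Hence $v-\nu(h)\in\mc{D}(\mc{O})$, which is duality for $\mc{O}$.

For a cone, we may assume that in some Lorentz frame $\C$ is the completion of an open sector $B$ in the plane $t=0$, with apex $0$. Let $v,w\in\mc{D}$ be as in Lemma~\ref{lem:glue} for $\C$ and $\C'$ respectively, with solutions $h$ and $k$. We must show $\im[v,w]=0$. Smearing $v$ with translations from $-\C$ and $w$ with translations from $\C$, we may assume that both are smooth vectors. Put
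\[
a_n=v_n-\epsilon_nc_nh,\qquad b_n=w_n-\epsilon_nc_nk.
\]
Since $v,w\in\mc{D}$ and $\sum\epsilon_nc_n^2=0$, we have pointwise
\begin{equation}\label{eq:current}
\sum_n\epsilon_nj(v_n,w_n)=\sum_n\epsilon_nj(a_n,b_n).
\end{equation}
Let $\delta(\mathbf{x})$ be the distance from $\mathbf{x}$ to $\partial B$. The current $j(a_n,b_n)$ is supported in $E-x_n$, where $E=\{(t,\mathbf{x}):|t|\geq\delta(\mathbf{x})\}$ is the complement of $\C\cup\C'$. We will use that
\begin{equation}\label{eq:edge}
\partial B+\C\subset\C,\qquad\partial B-\C\subset\C'.
\end{equation}

Between the times $0$ and $-x_n^0$, the set $E-x_n$ stays within a bounded distance of $\partial B$. By \eqref{eq:edge} it lies there in $(\C-x_l)\cap(\C'-x_{l'})$ for some $l,l'$, where $h$ and $k$ are multiples of $v_l$ and $w_{l'}$. So $j(a_n,b_n)$ is integrable over space, uniformly between these times, and its flux is constant. At time $-x_n^0$ it is supported in a null set. Hence its flux through $t=0$ vanishes.

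It remains to justify integrating \eqref{eq:current} term by term over $t=0$. Write $|h|^2=h^2+(\partial_th)^2$. For $x=(0,\mathbf{x})$, the distance from $x$ to $E$ is at least $\delta(\mathbf{x})/2$. By the choice of $m$ we have $m(\{|y|\geq r\})\lesssim(1+r)^{-1}$ and $m(y\pm\C)\gtrsim(1+|y|)^{-1}$. Together with \eqref{eq:edge} this gives
\[
m(E-x)\lesssim(1+\delta(\mathbf{x}))^{-1}\lesssim\min\{m(\C-x),m(\C'-x)\}.
\]
Therefore, with all integrals taken in the plane $t=0$,
\[
\sum_n\int_{E-x_n}c_n^2|h|^2=\int|h|^2\,m(E-x)\lesssim\int|h|^2\,m(\C-x)=\sum_n\int_{\C-x_n}|v_n|^2<\infty.
\]
The same holds for $k$, with $\C'$ and $w$. Thus $\sum_n\int|j^0(a_n,b_n)|<\infty$, and $\im[v,w]=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Define $\eta_{f,n}$ on $\alg{B}(\mc{O})$ as $\Ad\mathrm{W}(e_f^n-e_f^l)$, for any $l$ with $\supp f+x_l\subset\mc{O}'$. For $v\in\mc{D}(\mc{O})$ this multiplies $\mathrm{W}(v)$ by $\exp(i\im[v,e_f^n])$, with the usual normalisation of the Weyl relations. So it does not depend on $l$, and defines an automorphism of $\alg{B}$ localised in $\supp f+x_n$. We have
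\[
\eta_{f,n}\circ\eta_{f',n}=\eta_{f+f',n},\qquad\eta_{f,n}=\Ad\mathrm{W}(e_f^n-e_f^l)\circ\eta_{f,l}.
\]
Splitting $f$ into pieces with small support, we can therefore transport $\eta_f=\eta_{f,1}$ into any double cone. Thus it is a DHR automorphism.

Suppose $\eta_f\cong\iota$. Then the functional $v\mapsto\im[v,e_f^1]$ on $\bigcup_{\mc{O}}\mc{D}(\mc{O})$ is continuous for the norm of $\mc{K}$, so it equals $\im[v,w]$ for some $w\in\mc{D}$. By Lemma~\ref{lem:glue}, $w-e_f^1\in\nu(\alg{h})\subset\mc{D}$. Hence $e^1_f\in\mc{D}$, that is, $\hat f=0$. It follows that $\eta_f\cong\eta_{f'}$ if and only if $\hat f=\hat f'$. Translating $\eta_f$ translates $f$, so none of these sectors with $\hat f\neq0$ is covariant.

Finally, $SO(2)$ acts on $\alg{B}\otimes\alg{B}$ by rotating $\mc{K}\oplus\mc{K}$. The orbit of $\eta_f\otimes\iota$ consists of the automorphisms $\eta_{f\cos\theta}\otimes\eta_{f\sin\theta}$, which are mutually inequivalent for $0\leq\theta<2\pi$ if $\hat f\neq0$.
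\end{proof}

\section{Conclusions and open problems}
With duality for slabs, the stringlike localised sectors of the field net are completely described by the crossed product $\bfm^{\alg{A}}(\C)\rtimes\dhr^{\alg{A}}(\C)$, whatever the gauge group. Without it, the crossed product still accounts for all translation covariant sectors, which are the ones considered in~\cite{BF}. The following questions are not settled here.
\begin{enumerate}
\item Can $H$ fail to be essentially surjective when \eqref{eq:D} fails but all DHR sectors are covariant? A missing sector would have to be non-covariant. The sectors in Theorem~\ref{thm:example} have infinite orbits, but they are DHR sectors, so that example does not decide the matter.
\item Modularity of $\bfm^{\alg{F}}(\C)$ requires that every degenerate sector of $\alg{A}$ be a DHR sector, and that $\alg{F}$ have finitely many sectors. We have proved neither. Does the first property follow from a mass gap?
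\item If $\alg{A}$ has fermionic DHR sectors, the field net is only graded local. Theorem~\ref{thm:count} applies to $\alg{A}$ regardless, but a graded version of $H$ remains to be worked out.
\end{enumerate}

\end{document}
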